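\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{romexample}{Example}
\renewcommand{\theromexample}{\Roman{romexample}}
\newcommand{\CMZV}[2]{\textsf{CMZV}^{#1}_{\le #2}}
\newcommand{\MPL}{\textsf{MPL}}
\newcommand{\MT}{\textsf{MT}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\End}{End}
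\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Hypergeometric twists of Euler sums and multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Au proved that Euler sums built from cyclotomic harmonic sums are colored multiple zeta values (CMZVs). We insert a hypergeometric factor into these sums. For the factor $(\alpha)_n/(\beta)_n$, with $\alpha,\beta$ of denominator $N$ and suitable harmonic sums, we obtain CMZVs of level $2N$. For an arbitrary factor we give a necessary and sufficient condition for all the resulting power series to be iterated integrals of logarithmic forms. Under this condition their values at algebraic points are combinations of multiple polylogarithm values. Outside finitely many sporadic factors and their dilations, the series are multiple polylogarithms as functions.
\end{abstract}

\maketitle

Many of the series conjectured by Z.-W. Sun \cite{Sun} have the shape
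\begin{equation}\label{shape}
\sum_{n\ge0}u_n\,h(n)\,z^n,\qquad u_n=\frac{(a_1)_n\cdots(a_p)_n}{(b_1)_n\cdots(b_p)_n},
\end{equation}
where $h$ is built from harmonic numbers, $z$ is algebraic, and $a_i,b_j$ are rationals in $(0,1]$ with $a_i\ne b_j$. We call $u_n$ the \emph{twist}. Two examples treated below are
$$\sum_{n\ge0}\frac{(\frac14)_n}{(\frac12)_n}\,\frac1{n+\frac34}=2+\sqrt2\log(1+\sqrt2),\qquad
\sum_{n\ge0}\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}\,H_{2n}^{(r)}H_{3n}^{(s)}H_{5n}^{(t)}z^n .$$
Au's theorem \cite[Theorem 1.1]{Au} says that without a twist, and with $z$ a root of unity, \eqref{shape} is a colored multiple zeta value (CMZV). For which twists does a theorem of this kind hold? The earlier work closest to this question falls into three groups.

\begin{itemize}
\item Individual twists. The twists $\binom{2n}n^{\pm1}$ are studied in \cite{KWY,XZ,Zh}, and \cite[Proposition 1.2]{Au} announces a level $4$ theorem for them. Zhou \cite{Zh} and Sun and Zhou \cite{SZ} treat series with $\binom{3n}n$, $\binom{4n}{2n}$ and $\binom{6n}{3n}$.
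\item One rational parameter. After Weinzierl \cite{We}, Kalmykov and Kniehl \cite{KK} obtained multiple polylogarithms for $((\alpha)_n/n!)^{\pm1}$ times ordinary harmonic numbers. Kaneko, Wang, Xu and Zhao \cite{KWXZ} relate several families with one or two such factors to Hurwitz multiple zeta values.
\item Weight one. Asakura and Otsubo \cite{AO} give a sufficient condition for ${}_3F_2(1,1,q;a,b;z)$ to be a sum of logarithms. Delaygue and Rivoal \cite{DR} prove a prediction of Golyshev, based on extensions of motives, on the integrals of algebraic hypergeometric series.
\end{itemize}

We first extend Au's theorem at $z=1$ to every twist $(\alpha)_n/(\beta)_n$ (Theorem \ref{thmA}). We then treat all twists and all weights (Theorems \ref{thmB} and \ref{thmC}). The criterion is simple: the parameters must satisfy the interlacing condition of Beukers and Heckman \cite{BH}, and $1$ and all the shifts occurring in $h$ must be among the parameters.

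Some questions remain. For the sporadic twists we prove that the values at algebraic points are polylogarithmic, but we do not obtain a polylogarithmic formula in the variable $z$. Our converse concerns functions, so it does not exclude closed forms at isolated arguments. Finally, the statement on values in Theorem \ref{thmB} uses the recent theorem of Kupers, Rudenko and Sierra \cite{KRS}. Nothing else in the paper depends on that theorem.

\section{Preliminaries}

\subsection{Colored multiple zeta values and polylogarithms}
Let $\CMZV Nw$ be the $\Q(e^{2\pi i/N})$-span of $1$ and of the convergent values $\Li_{s_1,\dots,s_k}(x_1,\dots,x_k)$ with $x_i^N=1$ and $\sum s_i\le w$. It is $0$ for $w<0$. Weights add under multiplication.

More generally, a \emph{multiple polylogarithm} of weight $k$ is a regularized iterated integral $\int_0^{c_0}\frac{dt}{t-c_1}\cdots\frac{dt}{t-c_k}$, taken along any path. We use three spaces.
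\begin{itemize}
\item $\MPL_w$ is the $\Qb$-span of products, of total weight at most $w$, of multiple polylogarithms with all $c_i\in\Qb$. Note that $2\pi i\in\MPL_1$.
\item $\cP$ is the $\C$-algebra of germs generated by algebraic functions of $z$ and by multiple polylogarithms in which the $c_i$ are algebraic functions of $z$.
\item $\cD$ is the span, over the algebraic functions, of the iterated integrals $\int^z d\log f_1\cdots d\log f_k$ with $f_i$ algebraic functions.
\end{itemize}
The differential equation of multiple polylogarithms \cite{Go} gives $\cP\subset\cD$. Both spaces are stable under differentiation and analytic continuation.

\subsection{Harmonic numbers and Euler sums}
Let $\Sigma$ be a finite set of positive rationals, the \emph{shifts}. Consider a word $\bw=((s_i,\gamma_i,x_i))_{i=1}^k$ with $s_i\ge1$, $\gamma_i\in\Sigma$ and \emph{colors} $x_i\in\Qb^\times$. Put $|\bw|=\sum s_i$ and
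$$H_\bw(n)=\sum_{n>n_1>\dots>n_k\ge0}\ \prod_{i=1}^k\frac{x_i^{n_i}}{(n_i+\gamma_i)^{s_i}},\qquad H_\emptyset=1.$$
With $\Delta h(n)=h(n+1)-h(n)$, we have $\Delta H_\bw(n)=x_1^n(n+\gamma_1)^{-s_1}H_{\bw'}(n)$, where $\bw'$ is $\bw$ without its first letter. We call $\Delta H_\bw$ a \emph{polar} sequence of weight $|\bw|$.

Let $\cH_w(\Sigma)$ be the $\Qb$-span of the sequences $x^nn^jH_\bw(n)$, for $x\in\Qb^\times$ and $j\ge0$, and of the polar sequences $\Delta H_\bw$, in both cases with $|\bw|\le w$. Summation by parts, partial fractions and induction on $k$ show that $\cH_w(\Sigma)$ is stable under $h\mapsto\sum_{m<n}h(m)$. Applying this to $\Delta(H_\bw H_{\mathbf v})$ gives $\cH_w\cH_{w'}\subset\cH_{w+w'}$. Both operations are defined over the field generated by the colors.

A harmonic sum with upper limit $Kn$ and shifts $\gamma_i$ lies in $\cH_w(\{(\gamma_i+j)/K:0\le j<K\})$, as one sees by splitting the indices modulo $K$. So these spaces contain all the summands of \cite[Theorem 1.1]{Au}. We need that theorem in the following form.\footnote{In \cite{Au} the level is stated to be any common multiple of $M$ and $N$. The substitution used there gives their product, which is needed in general: $\sum_{n\ge0}(-1)^n/(n+\frac12)=\pi/2$.}

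\begin{lemma}[Au]\label{untwisted}
Let $\Sigma\subset\frac1N\Z$. Suppose that the colors of $h\in\cH_w(\Sigma)$ are $M$-th roots of unity and that its coefficients lie in $\Q(e^{2\pi i/M})$. Then $h$ has an asymptotic expansion in the terms $x^nn^j(\log n+\gamma_E)^k$ with coefficients in $\CMZV{MN}w$. Here $\gamma_E$ is Euler's constant.
\end{lemma}

\begin{proof}
It suffices to treat $H_\bw$, by induction on the length of $\bw$. Euler--Maclaurin summation of $\Delta H_\bw$ gives every term except the constant one. Changing a shift by an integer, or an inequality from strict to weak, changes $H_\bw$ by shorter sums. We may therefore substitute $m_i=N(n_i+\gamma_i)$ and detect the classes of the $m_i$ modulo $N$ by characters. This gives truncated CMZV series of level $MN$. Their constant terms are polynomials in stuffle-regularized values and in $\log N\in\CMZV N1$.
\end{proof}

\subsection{Twisted series that give CMZVs and polylogarithms}
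Put $\kappa=1$ if one of the numerator parameters of the twist equals $1$, and $\kappa=0$ otherwise.

\begin{theorem}\label{thmA}
Let $\alpha\ne\beta$ lie in $(0,1]\cap\frac1N\Z$, and let $\gamma\in(0,1]$ be congruent to $\alpha+\beta$ modulo $1$. Let $h\in\cH_w(\{1,\gamma\})$ have rational coefficients and all colors equal to $1$. If the series converges, then
$$\sum_{n\ge0}\frac{(\alpha)_n}{(\beta)_n}\,h(n)\in\CMZV{2N}{w+\kappa}.$$
In all cases $\sum_{n\ge0}\frac{(\alpha-\epsilon)_n}{(\beta+\epsilon)_n}h(n)$ continues meromorphically from large $\Re\epsilon$, and the coefficient of $\epsilon^k$ in its expansion at $0$ lies in $\CMZV{2N}{w+\kappa+k}$.
\end{theorem}

For $N=2$ this gives the level $4$ assertion of \cite[Proposition 1.2]{Au}. The level $2N$ cannot be replaced by $N$ (Example \ref{exlevel}).

Now let $p\ge1$ and $\Sigma\subset(0,1]$. We call $(u,\Sigma)$ \emph{admissible} if the following two conditions hold.
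\begin{enumerate}
\item[(A1)] For every integer $k$ prime to the denominators of the parameters, the points $e^{2\pi ika_j}$ and $e^{2\pi ikb_j}$ interlace on the unit circle.
\item[(A2)] $\Sigma\cup\{1\}\subset\{a_1,\dots,a_p,b_1,\dots,b_p\}$.
\end{enumerate}

\begin{theorem}\label{thmB}
\begin{enumerate}
\item[(a)] Let $(u,\Sigma)$ be admissible and $h\in\cH_w(\Sigma)$. Then the series \eqref{shape} lies in $\cD$. At every algebraic $z$ where it converges, its sum lies in $\MPL_{w+\kappa}$.
\item[(b)] If $(u,\Sigma)$ is not admissible, then one of the series $\sum u_nz^n$ and $\sum u_nz^n/(n+\gamma)$, $\gamma\in\Sigma$, lies outside $\cD$, and hence outside $\cP$.
\end{enumerate}
\end{theorem}

We call the twist \emph{binomial} if, for all large $n$,
$$u_n=c^n\,r(n)\binom{Rn+\beta}{Pn}^{\pm1},\qquad P\ge1,\quad R\in\Z,\quad\beta\in\Q,$$
with a constant $c$ and a rational function $r$.

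\begin{theorem}\label{thmC}
If $(u,\Sigma)$ is admissible and $u$ is binomial, then \eqref{shape} lies in $\cP$ for every $h\in\cH_w(\Sigma)$.
\end{theorem}

The binomial twists cover all the infinite families in the classification of finite hypergeometric groups (\cite[Theorems 5.3, 5.8, 7.1]{BH}, with Schwarz's list for $p=2$). Every other twist in an admissible pair arises by a dilation $n\mapsto dn$ from one of finitely many \emph{sporadic} twists, all with $p\le8$. Outside these, admissibility is therefore equivalent to all the series \eqref{shape} lying in $\cP$.

We prove Theorem \ref{thmA} in Section 2, and the functional statements of Theorem \ref{thmB} in Section 3. The more technical proofs of the statement on values and of Theorem \ref{thmC} are in the appendices.

\section{A Wilf--Zeilberger recurrence}

As in the Wilf--Zeilberger method, we move a parameter to infinity by a first-order recurrence. The motion we use is the one familiar from Bailey's lemma for well-poised series. In this section all colors are $1$, all coefficients are rational, and $\Sigma=\{1,\gamma\}$.

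Put $\delta=\gamma-1$ if $\gamma<1$, and $\delta=2$ if $\gamma=1$. In both cases $(n+1)(n+1+\delta)$ vanishes at $n=-1$ and at $n=-\gamma$, and the numbers $0,\delta,\delta/2,(\delta+1)/2$ are distinct. For large $\Re t$ define
$$F(t,n)=\frac{(\delta-t)_{n+1}}{(t+1)_{n+1}},\qquad S_t[h]=\sum_{n\ge0}F(t,n)h(n).$$
Then
\begin{align}
S_{t-1}[h]-S_t[h]&=\frac{S_t[(n+1)(n+1+\delta)h]}{t(\delta-t)},\label{R1}\\
(2t-\delta)S_t[h]&=(\delta-t)h(0)+S_t[(n+1+\delta-t)\Delta h].\label{R2}
\end{align}
The first identity holds termwise. For the second, note that $G(n)=(n+1+t)F(t,n)$ satisfies $G(n+1)=(n+1+\delta-t)F(t,n)$, and sum by parts.

\begin{lemma}\label{limit}
If $h$ is polar, then $S_t[h]\to\sum_{n\ge0}(-1)^{n+1}h(n)$ as $T=\Re t\to\infty$, uniformly for bounded $\Im t$.
\end{lemma}

\begin{proof}
We have $h\ll n^{-3/4}$, $\Delta h\ll n^{-7/4}$, and
$$2S_t[h]=F(t,0)h(0)+\sum_{n\ge0}F(t,n+1)\Delta h(n)+\sum_{n\ge0}F(t,n)h(n)\frac{2n+3+\delta}{n+2+t}.$$
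Moreover
$$\left|\frac{F(t,n+1)}{F(t,n)}\right|^2=1-\frac{(2n+3+\delta)(2T+1-\delta)}{|n+2+t|^2}.$$
Hence $|F|\le1$. For some $c>0$ we also get $F\ll e^{-cn^2/T}$ when $n\le T$, and $F\ll e^{-cT}(T/n)^{cT}$ when $n>T$. So the last sum is $O(T^{-3/8})$. Since $F(t,n)\to(-1)^{n+1}$, dominated convergence applies to the first two terms.
\end{proof}

Let $\cO_j\subset\Q(t)$ consist of the functions whose finite poles lie in $\frac1{2N}\Z$ and have order at most $j$. Let $\mathcal T_w$ be the $\Q$-span of $1$ and of the $S_t[h]$ with $h$ polar of weight at most $w$. Put
$$\mathcal U_w=\sum_{j=0}^w\cO_j\mathcal T_{w-j},\qquad D_j(t)=\prod_{i=0}^j(2t-\delta-i).$$

\begin{lemma}\label{reduce}
We have $D_j(t)S_t[n^jH_\bw]\in\mathcal U_{|\bw|}$. If $f\in\mathcal T_w$, then
\begin{equation}\label{step}
f(t-1)-f(t)\in\sum_{j=1}^w\cO_j\mathcal T_{w-j}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\bw|$ and then on $j$. Apply \eqref{R2} to $n^jH_\bw$. It expresses $(2t-\delta-j)S_t[n^jH_\bw]$ as a $\Q[t]$-combination of three kinds of terms: elements of $\mathcal T_{|\bw|}$, sums $S_t[n^iH_\bw]$ with $i<j$, and sums $S_t[n^iH_{\bw'}]$. The last lie in $\cO_1\mathcal U_{|\bw'|}\subset\mathcal U_{|\bw|}$, because $D_i$ has simple zeros. Multiplying by $D_{j-1}$, with $D_{-1}=1$, gives the first claim.

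Now let $h$ be polar of weight $w$. Then $(n+1)(n+1+\delta)h$ is a combination of polar sequences of weight less than $w$ and of $H_{\mathbf v}$ and $nH_{\mathbf v}$ with $|\mathbf v|<w$. So the right side of \eqref{R1} lies in $\mathcal U_{w-1}/(t(\delta-t)D_1)$. This denominator has four distinct zeros, which gives \eqref{step}.
\end{proof}

In particular, every $S_t[h]$ continues meromorphically to $\C$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $f\in\mathcal T_w$, and let $t_0\in\frac1{2N}\Z$ be large. We claim that the sequence
$$c_k(m)=[\epsilon^k]f(t_0+m+\epsilon)$$
lies in $\sum_i\CMZV{2N}{w+k-i}\cdot\cH_i$, where the harmonic sequences have shifts in $\frac1{2N}\Z$, colors $1$ and rational coefficients.

We use induction on $w$. For a function in $\cO_j$, the coefficient of $\epsilon^l$ is a rational function of $m$ with poles of order at most $j+l$. So \eqref{step} shows that $\Delta c_k$ has the claimed form, and hence so does $c_k(m)-c_k(0)$. By Lemmas \ref{limit} and \ref{untwisted}, $c_k(m)$ tends to an element of $\CMZV{2N}w$, which is $0$ for $k>0$. A second application of Lemma \ref{untwisted} gives $c_k(0)\in\CMZV{2N}{w+k}$. This proves the claim.

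We now descend by \eqref{step}, again using induction on $w$. A pole of order $j$ costs at most $j$ in weight, so we obtain
\begin{equation}\label{laurent}
[\epsilon^k]f(t_0+\epsilon)\in\CMZV{2N}{w+k}\qquad(f\in\mathcal U_w,\ t_0\in\tfrac1{2N}\Z,\ k\in\Z).
\end{equation}

Take $t_0=\delta+1-\alpha$ and $l=\delta+2-\alpha-\beta$. Then $l$ is a nonnegative integer, and
$$\frac{(\alpha-\epsilon)_n}{(\beta+\epsilon)_n}=\frac{(n+\beta+\epsilon)_{l+1}}{(\alpha-1-\epsilon)(\beta+\epsilon)_l}\,F(t_0+\epsilon,n).$$
By Lemma \ref{reduce}, each $S_t[n^jh]$ lies in $D_J^{-1}\mathcal U_w$ for some $J$. We have $D_J(t_0)\ne0$, since $2t_0-\delta\equiv\beta-\alpha\not\equiv0$ modulo $1$. The prefactor has a pole of order $\kappa$ at $\epsilon=0$. So \eqref{laurent} gives the second assertion.

Finally, the terms of the series at $\epsilon=0$ have an expansion in $n^{\alpha-\beta+j}\log^kn$, $j\in\Z$. As $\alpha-\beta\notin\Z$, convergence forces the leading exponent to be less than $-1$. The series then converges locally uniformly near $\Re\epsilon\ge0$, and its sum is the value of the continuation.
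\end{proof}

\section{Admissible twists}

Write $\theta=z\,d/dz$. We use the following facts from \cite[\S\S2--4]{BH} about an operator $\prod(\theta+\beta_i)-z\prod(\theta+\alpha_i)$ of order $p$, with rational parameters and $\alpha_i-\beta_j\notin\Z$.
\begin{itemize}
\item Its monodromy is irreducible and depends only on the parameters modulo $\Z$.
\item It has $p-1$ independent solutions holomorphic at $z=1$, and its monodromy at $1$ is not trivial.
\item Its monodromy is finite if and only if the parameters satisfy (A1).
\end{itemize}
Put $A(n)=\prod(n+a_i)$ and $B(n)=\prod(n+b_i)$.

\subsection{The differential module}
Assume that $(u,\Sigma)$ is admissible, and let $K=\Qb(z)$. Put $L_x=B(\theta)-xzA(\theta)$ and define the simple differential modules
$$\cV_x=K[\theta]/K[\theta]L_x\quad(x\in\Qb^\times),\qquad\cK_\gamma=K[\theta]/K[\theta](\theta+\gamma)\quad(\gamma\in\Sigma\cup\{1\}).$$
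They have finite monodromy, and $\cK_1\cong K$.

\begin{lemma}\label{module}
For $h\in\cH_w(\Sigma)$, the series \eqref{shape} generates a finite-dimensional differential module. This module has a filtration with at most $w+\kappa+1$ graded pieces, each a direct sum of modules $\cV_x$ and $\cK_\gamma$.
\end{lemma}

\begin{proof}
Let $v_n=u_n/B(n)$ and $\langle h\rangle=\sum_{n\ge0}v_nh(n)z^n$. Our series is $\langle Bh\rangle$. Put $M_{-1}=K$, and let $M_w$ be the $K$-span of $1$ and the $\langle h\rangle$ with $h\in\cH_w(\Sigma)$. Since $B(n+1)v_{n+1}=A(n)v_n$, every sequence $g$ satisfies
\begin{equation}\label{Lx}
L_x\langle x^ng\rangle=g(0)+xz\langle x^nA\,\Delta g\rangle
=g(0)+\sum_{n\ge1}B(n)v_n\,\Delta g(n-1)(xz)^n .
\end{equation}

We show that $M_w/M_{w-1}$ is generated by elements killed by some $\theta+\gamma$ or some $L_x$. If $h$ is polar with leading shift $\gamma$, then $(\theta+\gamma)\langle h\rangle\in M_{w-1}$. It remains to treat $\langle x^nH_\bw\rangle$ with $|\bw|=w$. For the empty word, \eqref{Lx} gives $L_x\langle x^n\rangle=1$. Otherwise we use (A2).
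\begin{itemize}
\item If $\gamma_1$ is some $a_i$, then $A\,\Delta H_\bw\in\cH_{w-1}$. So $L_x\langle x^nH_\bw\rangle\in M_{w-1}$.
\item If $\gamma_1$ is some $b_i$, take $g(n)=H_\bw(n+1)$, which differs from $H_\bw$ by a polar sequence. Then $L_x\langle x^ng\rangle=\langle x^nB\,\Delta H_\bw\rangle\in M_{w-1}$.
\end{itemize}
Thus each $M_w/M_{w-1}$ is a sum of modules $\cV_x$ and $\cK_\gamma$, and every element of $M_w$ generates a finite-dimensional module.

If $\kappa=0$, then $B(-1)=0\ne A(-1)$, and $L_x$ kills $\langle x^n\rangle+1/(xA(-1)z)$. In that case $M_0$ is itself semisimple, which saves one step.
\end{proof}

\subsection{Logarithmic forms}
Let $V$ be the monodromy representation of a finite direct sum of modules $\cV_x$ and $\cK_\gamma$. Let $\bar Y\to\mathbb P^1$ be a Galois cover over $\Qb$, with group $G$, that trivializes $V$.

\begin{lemma}\label{orth}
We have $(H^1(\bar Y)\otimes\End V)^G=0$.
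\end{lemma}

\begin{proof}
For a representation $W$ of $G$ with inertia groups $G_q$, the Euler characteristic formula gives
$$\dim(H^1(\bar Y)\otimes W)^G=2\dim W^G-2\dim W+\sum_{q\in\mathbb P^1}\operatorname{codim}W^{G_q}.$$
The module $\cV_x$ has the distinct exponents $z^{-b_i}$ at $0$ and $z^{-a_i}$ at $\infty$, and a reflection at $1/x$. By (A2), $z^{-\gamma}$ matches exactly one of these $2p$ exponents. The right side is therefore
\begin{align*}
&2-2\quad\text{or}\quad-2+2&&\text{for }\Hom(\cK_\gamma,\cK_{\gamma'}),\\
&-2p+(2p-1)+1&&\text{for }\Hom(\cK_\gamma,\cV_x)\text{ and its dual},\\
&-2p^2+2(p^2-p)+2p&&\text{for }\Hom(\cV_x,\cV_y),\ x\ne y,\\
&2-2p^2+2(p^2-p)+2(p-1)&&\text{for }\End(\cV_x).
\end{align*}
Each of these is $0$.
\end{proof}

Call a form \emph{logarithmic} if it is a linear combination of forms $d\log f$. A nonzero logarithmic form has a nonzero residue.

\begin{lemma}\label{logforms}
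Every $G$-equivariant rational $1$-form on $\bar Y$ with values in $\End V$ is the sum of $d\phi$, with $\phi$ an equivariant rational function, and an equivariant logarithmic form.
\end{lemma}

\begin{proof}
Let $\mathbf e$ be the central idempotent of the irreducible representations of $G$ that do not occur in $H^1(\bar Y)$. It lies in $\Q[G]$, and a multiple of it kills the Jacobian. By Lemma \ref{orth}, $\mathbf e$ fixes every entry $\eta$ of the given form.

The residue divisor of $\eta$ is thus a linear combination of divisors $\mathbf eD$ with $\deg D=0$. Each $\mathbf eD$ is a rational multiple of a principal divisor. So we can subtract from $\eta$ a logarithmic form fixed by $\mathbf e$ and remove all residues. The remainder has its class in $\mathbf eH^1(\bar Y)=0$, so it is exact. The decomposition is unique, hence equivariant, and averaging makes $\phi$ equivariant.
\end{proof}

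Choose a basis adapted to the filtration of Lemma \ref{module}. Its elements form a vector $\mathbf y$ that satisfies a block lower triangular system over $K$. Let $\Phi$ be an algebraic fundamental matrix of the block diagonal part. Then $\mathbf c=\Phi^{-1}\mathbf y$ satisfies $d\mathbf c=\Omega\mathbf c$, where $\Omega$ is equivariant and strictly block lower triangular.

Apply Lemma \ref{logforms} to the first block subdiagonal of $\Omega$, and replace $\mathbf c$ by $(1-\phi)\mathbf c$. Do the same for the second subdiagonal, and so on. At the end $\Omega$ is logarithmic, and
\begin{equation}\label{itint}
\sum_{n\ge0}u_nh(n)z^n=\boldsymbol\phi(z)\cdot\sum_{k=0}^{w+\kappa}\int_0^z\underbrace{\Omega\cdots\Omega}_{k}\ \cdot\,\mathbf c_* .
\end{equation}
Here $\boldsymbol\phi$ is a row of functions in $\Qb(\bar Y)$, and the integrals start at a tangential base point above $0$ defined over $\Qb$. The vector $\mathbf c_*$ is algebraic, because $\mathbf c$ has a Puiseux expansion at $0$ with algebraic coefficients. This proves the first assertion of Theorem \ref{thmB}(a).

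\subsection{The converse}

\begin{lemma}\label{secondkind}
Let $g\ne0$ be a solution of an irreducible operator $\prod(\theta+\beta_i)-z\prod(\theta+\alpha_i)$ with finite monodromy. If no $\alpha_i$ or $\beta_i$ is an integer, then $\int g\,dz/z\notin\cD$.
\end{lemma}

\begin{proof}
The form $g\,dz/z$ has no residue above $0$ or $\infty$, since the exponents there are not integers. At $1$, every solution is the sum of a holomorphic function and a series with nonintegral exponents. So there is no residue above $1$ either.

Suppose that the form is not exact on any cover. Then it is linearly independent of the logarithmic forms modulo exact forms. Iterated integrals in forms that are independent modulo exact forms are linearly independent over the function field \cite{Chen,DDMS}. Hence $\int g\,dz/z\notin\cD$.

It remains to exclude an algebraic primitive. If $g$ had one, so would its conjugates, and so would every solution. Take the solution $\sum c_nz^{n-\beta_1}$, where
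$$c_n=\frac{\prod_{i=1}^p(\alpha_i-\beta_1)_n}{n!\prod_{i=2}^p(1+\beta_i-\beta_1)_n}.$$
Then $\sum c_nz^n/(n-\beta_1)$ would be algebraic.

Let $\ell$ be a large prime congruent to $\pm1$ modulo the common denominator. For a nonintegral $\xi$ with this denominator, the least $n\ge0$ with $\ell\mid n+\xi$ is $\ell\{\pm\xi\}+O(1)$. Choose $0\le n<\ell$ with $\ell\mid n-\beta_1$. Each of the $2p-1$ symbols $(\xi)_n$ in $c_n$ other than $n!$ has $\xi\not\equiv0,-\beta_1$ modulo $1$. It is divisible by $\ell$, and then only once, exactly when $\{\pm\xi\}<\{\mp\beta_1\}$. This inequality holds for exactly one of the two signs.

So the valuation of $c_n$ depends only on the sign, and the two values add up to $p-(p-1)=1$. For one sign it is at most $0$, and then $\ell$ divides the denominator of $c_n/(n-\beta_1)$. There are infinitely many such $\ell$, which contradicts Eisenstein's theorem.
\end{proof}

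\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Suppose that $f=\sum u_nz^n$ and all the $f_\gamma=\sum u_nz^n/(n+\gamma)$ lie in $\cD$. We have $Lf=B(-1)$, where $L=B(\theta-1)-zA(\theta)$. The function $f$ is not rational, since $u_n$ is not eventually a polynomial. As the singularities are regular, some monodromy transformation $\varrho$ gives a nonzero solution $g_0=\varrho f-f$ of $L$.

By irreducibility, the branches of $f$ span a space containing all solutions of $L$. The monodromy of an element of $\cD$ is unipotent on a normal subgroup of finite index. That subgroup acts semisimply on an irreducible representation, hence trivially. So $L$ has finite monodromy, and (A1) holds.

Suppose that $\gamma\in\Sigma$ is not a parameter. Then
$$\int z^\gamma g_0\,\frac{dz}z=z^\gamma(\varrho f_\gamma-f_\gamma)\in\cD,$$
which contradicts Lemma \ref{secondkind}.

Suppose that $1$ is not a parameter, so that $B(-1)\ne0$. Let $g\neq0$ solve the adjoint operator $B(-\theta-1)-zA(-\theta-1)$. It is algebraic. By Lagrange's identity, $B(-1)\int g\,dz/z$ is a combination of derivatives of $f$ with algebraic coefficients. This again contradicts Lemma \ref{secondkind}. Hence (A2) holds.
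\end{proof}

\section{Examples}

\begin{romexample}\label{exlevel}
Equation \eqref{R2} gives $S_t[n+1]=t(\delta-t)/((2t-\delta)(2t-\delta-1))$. Applying \eqref{R1} and Lemma \ref{limit} to $h=1/(n+1+\delta)$, we obtain
$$\sum_{n\ge1}\frac{(\delta-t)_n}{(t+1)_n(n+\delta)}=\sum_{n\ge1}(-1)^n\Bigl(\frac1{n+\delta}-\frac1{n+2t-\delta}\Bigr).$$
For $t=\frac12$ and $\delta=\frac34$ the right side is $\frac83-2\sqrt2\log(1+\sqrt2)$. Partial fractions and $\sum_{n\ge0}(\frac14)_n/(\frac32)_n=2$ then give the first series of the introduction. There $N=4$ and $w=1$. By Baker's theorem its sum is not a $\Qb$-combination of $1$, $\pi$ and $\log2$, so it is not in $\CMZV41$.
\end{romexample}

\begin{romexample}
Let $0<P<R$. The parameters of $\binom{Rn}{Pn}^{\pm1}$ are all the fractions in $(0,1]$ with denominator $P$, $R-P$ or $R$. So Theorem \ref{thmC} applies to any product of multiple harmonic sums with upper limits $Pn$, $(R-P)n$ and $Rn$, with arbitrary algebraic colors.
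\end{romexample}

\begin{romexample}
Let $(u,\Sigma)$ be admissible and $\gamma_j\in\Sigma$. The Taylor coefficients of degree $w$ of
$$\sum_{n\ge0}\prod_i\frac{(a_i+\epsilon_i)_n}{(b_i+\epsilon_i')_n}\prod_j\frac{(\gamma_j+\eta_j)_n}{(\gamma_j+\eta_j')_n}\,z^n$$
have the form \eqref{shape} with $h\in\cH_w(\{a_i,b_i\})$. At algebraic $z$ with $|z|<1$ they therefore lie in $\MPL_{w+\kappa}$.
\end{romexample}

\begin{romexample}
Chebyshev's ratio $\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}$ is a sporadic twist, up to an exponential factor. Its numerator parameters are the reduced fractions with denominator $30$. Its denominator parameters are the fractions with denominator $1$, $2$, $3$ or $5$. So the second series of the introduction lies in $\MPL_{r+s+t}$ at every algebraic point of convergence. If its harmonic factor is replaced by $1/(6n+1)$, the resulting function is not in $\cD$, by the proof of Theorem \ref{thmB}(b).
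\end{romexample}

\begin{romexample}
The twists $(1)_n^3/(\frac12)_n^3$ and $(1)_n^5/(\frac12)_n^5$ of \cite{Au} violate (A1). So they admit no general polylogarithmic formula in $z$, although they have evaluations at special arguments.
\end{romexample}

\appendix

\section{Values at algebraic points}

Let $\MT_k$ be the $\Qb$-span of the periods of mixed Tate motives over number fields \cite{DG} whose graded pieces are among $\Q(0),\dots,\Q(-k)$. We use cohomological conventions. Then $\MT_j\MT_k\subset\MT_{j+k}$. If $\Q(0)$ does not occur in such a motive, its periods lie in $2\pi i\,\MT_{k-1}$.

Kupers, Rudenko and Sierra \cite[Corollary B]{KRS} prove that the class of every framed mixed Tate motive over a number field is a linear combination of motivic multiple polylogarithms. The graded algebra of effective motivic periods, modulo the motivic $2\pi i$, is the algebra of framed motives (see \cite{Br,DG}). It is therefore generated by $2\pi i$ and the motivic multiple polylogarithms, and so
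\begin{equation}\label{KRSeq}
\MT_k\subset\MPL_k .
\end{equation}

Keep $\bar Y$, $G$ and $V$ as in Section 3. Let $Y\subset\bar Y$ be the preimage of the complement of a finite set of algebraic points that contains $\infty$ and the branch points. Let $\omega_1,\omega_2,\dots$ be equivariant logarithmic forms over $\Qb$, regular on $Y$, with values in $\End V$. In an iterated integral the values are multiplied as matrices, and the leftmost form is integrated last.

\begin{lemma}\label{ordinary}
Let $k\ge1$, and let $\lambda$ be a path between points of $Y(\Qb)$. Then the entries of $\int_\lambda\omega_1\cdots\omega_k$ lie in $\MT_k$. If $\lambda$ is a loop, they lie in $2\pi i\,\MT_{k-1}$.
\end{lemma}

\begin{proof}
We use the bar construction of \cite[\S3]{DG}, with coefficients. Realize $V$ over a number field $E$, and view $\mathcal R=\End_E V$ as a $\Q$-algebra with $G$-action. Work over a number field that contains $E$ and over which all the data, including the points of $\bar Y\setminus Y$, are defined. In the idempotent completion of the $\Q$-linear category of smooth varieties, put
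$$\mathcal A=(h(Y)\otimes_\Q\mathcal R)^G.$$
The diagonal of $Y$ and the product of $\mathcal R$ make $\mathcal A$ an associative algebra. The two endpoints of $\lambda$ give algebra maps $\mathcal A\to\mathcal R$.

By Lemma \ref{orth}, the part $(h^1(\bar Y)\otimes\mathcal R)^G$ of the motive of $\bar Y$ is zero, since it corresponds to an abelian variety with trivial $H^1$. By the Gysin triangle, the motive of $\mathcal A$ is then built from the constants $\mathcal R^G\otimes\Q(0)$ and from shifts of $\Q(-1)$.

Let $\mathcal B$ be the truncated bar complex, with $\mathcal R\otimes\mathcal A^{\otimes j}\otimes\mathcal R$ in degree $-j$ for $0\le j\le k$. It defines an object of the triangulated category of mixed Tate motives. So $H^0(\mathcal B)$ is a mixed Tate motive with graded pieces among $\Q(0),\dots,\Q(-k)$.

The form $1\otimes\omega_1\otimes\dots\otimes\omega_k\otimes1$ is a de Rham cocycle, since it is a holomorphic form of top degree on $Y^k$. The simplices $\Delta^j\to Y^j$ defined by $\lambda$, combined with multiplication in $\mathcal R$, give a rational Betti cycle with values in $\mathcal R$. Their pairing is the iterated integral. This proves the first claim.

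If $\lambda$ is a loop, subtract the cycle of the constant path. This does not change the pairing. The weight $0$ part of $H^0(\mathcal B)$ comes from the bar complex of $\mathcal R^G$, on which the two cycles agree. So the integral is a period of $H^0(\mathcal B)/W_0$.
\end{proof}

\begin{lemma}\label{tangential}
The entries of $\int\omega_1\cdots\omega_k$ also lie in $\MT_k$ when the endpoints are tangential base points defined over $\Qb$.
\end{lemma}

\begin{proof}
By composition and reversal of paths, it suffices to treat the regularized integrals $J(\cdot)$ from a point $\mathfrak p\in\bar Y\setminus Y$ to a point $y\in Y(\Qb)$. We use induction on $k$. Let $\bar J$ denote the integrals along the reversed path, and let $N_i$ be the residue of $\omega_i$ at $\mathfrak p$.

Let $\lambda$ be the loop that goes from $y$ to $\mathfrak p$, turns once around it, and returns. Then
$$\int_\lambda\omega_1\cdots\omega_{k+1}=\sum_{0\le i\le j\le k+1}J(\omega_1\cdots\omega_i)\,\frac{(2\pi i)^{j-i}}{(j-i)!}N_{i+1}\cdots N_j\,\bar J(\omega_{j+1}\cdots\omega_{k+1}).$$
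The terms with $i=j$ sum to zero. For words of length $k$, the induction hypothesis gives $\bar J\equiv-J$ modulo $\MT_k$. Dividing by $2\pi i$ and using Lemma \ref{ordinary}, we get
$$J(\omega_1\cdots\omega_k)N_{k+1}\equiv N_1J(\omega_2\cdots\omega_{k+1})\pmod{\MT_k}.$$

Let $\omega_0$ be a scalar form with residue $1$ at $\mathfrak p$ that is a rational multiple of $d\log(z-z(\mathfrak p))$, or of $d\log(z-z_1)$ with $z_1$ a finite removed point if $z(\mathfrak p)=\infty$. Applying the congruence $k$ times with $\omega_0$ as the last form gives
$$J(\omega_1\cdots\omega_k)\equiv N_1\cdots N_k\,J(\omega_0)^k/k!\pmod{\MT_k}.$$
Since $J(\omega_0)$ is a rational multiple of a logarithm of an algebraic number, the right side has entries in $\MT_k$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}(a)]
Suppose that the series converges at $z_1\in\Qb^\times$. By Abel's theorem its sum is the radial limit of \eqref{itint}. Let $s$ be a local parameter over $\Qb$ at the point of $\bar Y$ reached in this way. The right side of \eqref{itint} has an expansion in $s^i\log^js$. Its coefficients are $\Qb$-combinations of entries of regularized integrals $\int\Omega\cdots\Omega$ of length at most $w+\kappa$. The limit is the constant term. It lies in $\MT_{w+\kappa}$ by Lemma \ref{tangential}, and \eqref{KRSeq} finishes the proof.
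\end{proof}

\section{Proof of Theorem \ref{thmC}}

We make the parameter $\beta$ variable and solve the resulting difference equation, first formally at infinity and then analytically, in the manner of Birkhoff. Here $K=\C(z)$.

We show that all solutions of the module of Lemma \ref{module} lie in $\cP$. The substitution $z\mapsto1/z$ preserves $\cP$. On the modules $\cV_x$ it exchanges the two signs in the definition of a binomial twist and negates $\beta$, and it negates the shifts $\gamma$. So we may take the plus sign. Put $Q=R-P$.

\subsection{Sheets}
By Cauchy's formula,
$$\sum_{n\ge0}\binom{Rn+\beta}{Pn}z^n=\frac1{2\pi i}\oint\frac{(1+s)^\beta s^{P-1}\,ds}{s^P-z(1+s)^R}.$$
Put $\tau=1/(1+s)$. The integral is a sum of terms $\tau^{-\beta}\phi(\tau)$, with $\phi$ rational, over certain roots of $\tau^Q(1-\tau)^P=z$. The coefficients of this series differ from $c^{-n}u_n$ by a rational factor. So each $\cV_x$ is a constituent of the module generated by a rescaling of the series. Also, every parameter $\gamma$ of the twist satisfies $P\gamma\equiv0$, $Q\gamma\equiv\beta$ or $R\gamma\equiv\beta$ modulo $1$.

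Accordingly, let $\Lambda$ be the disjoint union of the sets of roots of the following equations. To each root $a\in\Lambda$ we attach a function $g_a$.
$$\tau^Q(1-\tau)^P=xz\ \ (g=\tau),\qquad s^P=z\ \ (g=1),\qquad s^Q=z\ \ (g=s),\qquad s^R=z\ \ (g=s).$$
Here $x$ runs over a large enough finite set, and an equation $s^0=z$ is omitted. Let $K_a$ be the field generated by the root $a$. Let $F$ be the splitting field, $G=\operatorname{Gal}(F/K)$, and $\bg=\operatorname{diag}(g_a)$. Call a vector or matrix indexed by $\Lambda$ \emph{equivariant} if $G$ acts on its entries by permuting the indices.

Let the rows of $T$ be a $K$-basis of the equivariant row vectors. The system with fundamental matrix $T\bg^{-\beta}$ has finite monodromy. By the above it contains all our modules $\cV_x$ and $\cK_\gamma$ as direct summands. After adding direct summands, we may assume that every diagonal block of our triangular system is this system. By variation of constants, it suffices to show that the entries of
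$$J(\omega_1,\dots,\omega_k)=\bg(z)^\mu\int_{z_0}^z(\bg^{-\mu}\omega_1\bg^\mu)\cdots(\bg^{-\mu}\omega_k\bg^\mu)\cdot\bg(z_0)^{-\mu}$$
lie in $\cP$ for rational $\mu$. Here the $\omega_i$ are equivariant matrices of forms and $z_0$ is a regular point. We now treat $\mu$ as a complex variable.

\begin{lemma}\label{toric}
For all $a,b\in\Lambda$ there is $\xi$ with $K_aK_b=\C(\xi)$ and $g_b/g_a=c\,\xi^e$, where $c\in\C^\times$ and $e\in\Z$.
\end{lemma}

\begin{proof}
This is clear for two roots of type $s$, and for two equal functions $\tau$. In the other cases $K_aK_b$ is generated by one of the pairs
$$\Bigl(\frac\tau{\tau'},\frac{1-\tau}{1-\tau'}\Bigr),\qquad\Bigl(\tau,\frac{1-\tau}s\Bigr),\qquad\Bigl(\frac\tau s,1-\tau\Bigr),\qquad\Bigl(\frac\tau s,\frac{1-\tau}s\Bigr).$$
The four pairs correspond to the four equations that the second root may satisfy. In each pair $(\phi,\psi)$ we have $\phi=(g_b/g_a)^{\pm1}$, and $\phi^Q\psi^P$ is constant. So the pair describes a coset of a one-dimensional subtorus. Take for $\xi$ a coordinate on this coset.
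\end{proof}

\subsection{A triangular system}
Let $\cO_\C$ be $\C[\mu]$ with all $\mu-q$, $q\in\Q$, inverted. Let $\sigma$ be the shift $\mu\mapsto\mu+1$, and $\partial=d/dz$. We only allow poles above a large fixed finite set of values of $z$.

For each $G$-orbit of pairs $(a,b)$, consider the equivariant matrices supported on that orbit whose $(a,b)$ entry is $d\xi/(\xi-c)$. We require $c\ne0$ if $e\ne0$. Call these finitely many matrices \emph{basic}. Conjugation by $\bg^\mu$ turns $d$ into the operator $d_\mu=d+e\mu\,d\xi/\xi$ on the $(a,b)$ entry, and
$$d_\mu\xi^j=(j+e\mu)\xi^{j-1}d\xi.$$
By partial fractions, every equivariant form is an $\cO_\C$-combination of basic forms and forms $d_\mu\phi$.

If some $\omega_i$ equals $d_\mu\phi$, integration by parts expresses $J$ through shorter words. The boundary terms are multiplied by $\phi(z)$ on the left or by $\phi(z_0)$ on the right. For basic $\omega$, the matrix $\bg^{-1}\omega\bg$ is a nonzero constant multiple of $\omega$ modulo forms $d_\mu\phi$. Moreover,
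$$\sigma J(\omega_1,\dots,\omega_k)=\bg\,J(\bg^{-1}\omega_1\bg,\dots,\bg^{-1}\omega_k\bg)\,\bg(z_0)^{-1}.$$
Hence, for a word of basic forms and modulo shorter words,
\begin{equation}\label{tri}
\sigma J_{ab}\equiv\lambda g_aJ_{ab}\quad(\lambda\in\C^\times),\qquad\partial J_{ab}\equiv\mu\,\frac{g_a'}{g_a}J_{ab}.
\end{equation}

Let $\mathcal M_K$ be the $K\otimes\cO_\C$-span of the functions $\sum_a\phi_aJ_{ab}$, where $\phi$ is an equivariant row and the words have length at most $k$. Put $\mathcal M=F\otimes_K\mathcal M_K$ and $\cO=F\otimes\cO_\C$. The operators $\sigma$, $\partial$ and the group $G$ act on $\mathcal M$ and commute.

Inverting $T$ gives elements $\tilde J_{ab}\in\mathcal M$ that map to $J_{ab}$ under multiplication. They satisfy $\varrho\tilde J_{ab}=\tilde J_{\varrho a,b}$ for $\varrho\in G$. Those attached to basic words generate $\mathcal M$ and satisfy \eqref{tri}.

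Order these generators by the length of the word. Each successive quotient is a cyclic $\cO$-module whose annihilator is stable under $\sigma$. The only such ideals are $0$ and $\cO$. So some of the generators, say $e_1,\dots,e_d$, form a basis of $\mathcal M$. Write $y_i=\lambda g_a$ for the multiplier of $e_i$ in \eqref{tri}. Put $K_y=\C(y)$ if $y$ is not constant, and $K_y=\C(z^{1/P})$ otherwise. Then $K_{y_i}=K_a$ is a rational function field, and $e_i$ is fixed by $\operatorname{Gal}(F/K_{y_i})$.

\subsection{Formal solution}
Let $\hat\cO=F((1/\mu))[\log\mu]$. For $y\in F^\times$, the operator $y\sigma-1$ is surjective on $\hat\cO$. Its kernel is $F$ if $y=1$, and $0$ otherwise. Solving equations of this type one after another, we find
\begin{equation}\label{ehat}
\hat e_i=e_i+\sum_j\hat\psi_{ij}\hat e_j\in\hat\cO\otimes_\cO\mathcal M,\qquad\sigma\hat e_i=y_i\hat e_i,
\end{equation}
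where $j$ runs over shorter words. By averaging, we may take $\hat e_i$ to be fixed by $\operatorname{Gal}(F/K_{y_i})$.

The $\hat e_i$ with $y_i=y$ form an $F$-basis of the kernel of $\sigma-y$. The operator $\partial-\mu y'/y$ preserves this kernel and commutes with $\operatorname{Gal}(F/K_y)$. Therefore
\begin{equation}\label{Csys}
\Bigl(\partial-\mu\frac{y_i'}{y_i}\Bigr)\hat e_i=\sum_{j<i,\ y_j=y_i}C_{ij}\hat e_j,\qquad C_{ij}\in K_{y_i}.
\end{equation}
The system $c_i'=\sum_jC_{ij}c_j$ does not involve $\mu$. It is a direct sum of strictly triangular systems over rational function fields, so its solutions lie in $\cP$.

\subsection{Analytic solution}
Let $z$ range over a small disc, which we shrink when necessary. We may assume that no nonconstant ratio $y_i/y_j$ has modulus $1$ on it. Let $\mathcal N$ be the ring of functions $\psi(z,\mu)$ that are holomorphic apart from poles of bounded order at $\mu\in\frac1N\Z$, for some $N$, and that have the following two properties.
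\begin{enumerate}
\item[(i)] In each horizontal strip, at any fixed distance from $\frac1N\Z$, the function $\psi$ has polynomial growth, and it has an asymptotic expansion $\hat\psi\in\hat\cO$ as $\Re\mu\to+\infty$. Both hold uniformly in $z$.
\item[(ii)] For $\mu_0\in\Q$ and $l\in\Z$, the coefficients $c(m)=[\epsilon^l]\psi(z,\mu_0+m+\epsilon)$, $m\in\Z$, lie in $\cP$. For large $m_0$, the two sequences $m\mapsto c(\pm(m_0+m))$, $m\ge0$, are $\cP$-combinations of harmonic sequences as in Section 1.2, with colors in $F^\times$.
\end{enumerate}
This ring contains $\cO$. It also contains the digamma function, whose expansion begins with $\log\mu$.

\begin{lemma}\label{solve}
Let $\phi\in\mathcal N$ and $y=y_i/y_j$. Every formal solution of $y\sigma\hat\psi-\hat\psi=\hat\phi$ is the expansion of a solution $\psi\in\mathcal N$ of $y\sigma\psi-\psi=\phi$.
\end{lemma}

\begin{proof}
Take
$$\psi=-\sum_{m\ge0}y^m\phi(\mu+m)\quad\text{if }|y|<1,\qquad\psi=\sum_{m\ge1}y^{-m}\phi(\mu-m)\quad\text{if }|y|>1.$$
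If $y$ is a constant of modulus $1$, choose a polynomial $\psi_0$ over $F$ in $\mu^{\pm1}$ and the digamma function with $\hat\psi-\hat\psi_0=O(\mu^{-2})$. Then apply the first formula to $\phi-(y\sigma-1)\psi_0$, and add $\psi_0$. A more accurate choice of $\psi_0$ gives the same $\psi$. Property (i) follows in each case.

For (ii), the recurrence and the stability under partial sums reduce the claim to showing that one value $c(m)$ lies in $\cP$. Up to elements of $\cP$, this value is a convergent sum $\sum_{m\ge0}d(m)$, where $d$ is a $\cP$-combination of harmonic sequences. The generating function $\sum d(m)X^m$ is a combination of hyperlogarithms in a root of $X$, with letters algebraic in $z$ and coefficients rational in that root. By Abel's theorem the sum is the limit of this function at $X=1$. That limit is a combination of regularized multiple polylogarithms, so it lies in $\cP$.
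\end{proof}

By Lemma \ref{solve}, the construction \eqref{ehat} can be carried out with coefficients $\psi_{ij}\in\mathcal N$ whose expansions are the $\hat\psi_{ij}$. We obtain a basis $\tilde e_i$ with $\sigma\tilde e_i=y_i\tilde e_i$. Write
$$\Bigl(\partial-\mu\frac{y_i'}{y_i}\Bigr)\tilde e_i=\sum_j\tilde C_{ij}\tilde e_j,$$
and put $C_{ij}=0$ where it is not defined in \eqref{Csys}. The difference $E=\tilde C_{ij}-C_{ij}$ satisfies $y_j\sigma E=y_iE$. On each nonreal horizontal line it has polynomial growth in both directions, and it tends to $0$ as $\Re\mu\to+\infty$. Whatever the modulus of $y_i/y_j$, this forces $E=0$.

Now map $\mathcal M$ to functions by multiplication. The functions $y_i^{-\mu}\tilde e_i$ solve the system $c_i'=\sum_jC_{ij}c_j$. So each of them is a finite sum of elements of $\cP$ times meromorphic functions of $\mu$ alone. Every $J_{ab}$ is an $\mathcal N$-combination of the $\tilde e_i$. By (ii), all its Laurent coefficients at a rational value of $\mu$ lie in $\cP$. In particular its value at $\mu=-\beta$ lies in $\cP$, which proves Theorem \ref{thmC}. \qed

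\end{document}
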